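\documentclass[12pt]{amsart}

\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mutual singularity for ergodic Jacobi matrices]{An elementary proof of mutual singularity of spectral measures for ergodic Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On the set of positive Lyapunov exponent, the spectral measures of two independent realizations of an ergodic Jacobi operator are almost surely mutually singular. We derive this theorem of Deift--Simon and Marx from an inequality for $2\times 2$ matrices. The proof needs only the spectral theorem and the existence of the Lyapunov exponent. It uses no $m$-functions, no generalized eigenfunctions and no form of Oseledets' theorem.
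\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

Let $(a_n)_{n\in\mathbb{Z}}$ and $(b_n)_{n\in\mathbb{Z}}$ be bounded sequences with $a_n\in\mathbb{C}\setminus\{0\}$ and $b_n\in\mathbb{R}$. The associated Jacobi operator on $\ell^2(\mathbb{Z})$ is
\begin{equation} \label{eq_jacobi}
(H\psi)_n := a_n\psi_{n+1} + b_n\psi_n + \overline{a_{n-1}}\,\psi_{n-1}.
\end{equation}
Its spectral measures are the measures $Z\mapsto\langle\psi,\chi_Z(H)\psi\rangle$, $\psi\in\ell^2(\mathbb{Z})$. For $E\in\mathbb{R}$ we use the one-step transfer matrices
\begin{equation} \label{eq_onestep}
B_n(E) := \frac{1}{\overline{a_n}}\begin{pmatrix} E-b_n & -a_{n-1}\\ \overline{a_n} & 0\end{pmatrix},
\end{equation}
and their products over the $n\geq1$ sites on either side of the origin,
\begin{equation} \label{eq_products}
X_n := B_{n-1}\cdots B_0, \qquad Y_n := B_{-1}\cdots B_{-n}.
\end{equation}
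Matrices always carry the Hilbert--Schmidt norm, $\norm{X}^2=\tr X^*X$.

Now let $T$ be an invertible, measure preserving, ergodic map of a probability space $(\Omega,\mathcal{F},\mathbb{P})$. Let $a:\Omega\to\mathbb{C}$ and $b:\Omega\to\mathbb{R}$ be bounded and measurable, with $\log\abs{a}\in L^1(\mathbb{P})$. The sequences
\begin{equation} \label{eq_ergodic}
a_n(\omega):=a(T^n\omega), \qquad b_n(\omega):=b(T^n\omega)
\end{equation}
define an ergodic family $(H_\omega)$. We discard the invariant null set on which some $a_n(\omega)$ vanishes. No positive lower bound on $\abs{a}$ is assumed.

For each $E$ the function $\log^+\norm{B_0(\cdot,E)}$ is integrable. The theorem of Furstenberg and Kesten \cite{FK} therefore defines the Lyapunov exponent: for each fixed $E$,
\begin{equation} \label{eq_le}
L(E):=\lim_{n\to\infty}\frac1n\,\mathbb{E}\log\norm{X_n(\cdot,E)} = \lim_{n\to\infty}\frac1n\log\norm{X_n(\omega,E)} \quad \mathbb{P}\text{-a.s.}
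\end{equation}
The first expression shows that $L$ is a Borel function. It is finite, and it is nonnegative because $\mathbb{E}\log\abs{\det B_0}=0$. We write
\[
\mathfrak{L}:=\{E\in\mathbb{R}: L(E)>0\}.
\]

\begin{remark}
The one-step matrices of \cite{Marx} are $-\sigma\overline{B_n}\sigma$, with $\sigma=\mathrm{diag}(1,-1)$. Their products have the same norms as ours, so $L$ is the same. Also, assuming only that each $H_\omega$ is bounded would give no more generality, since $\norm{H_\omega}$ is $T$-invariant and hence a.s.\ constant.
\end{remark}

Our purpose is to give a short proof of the following theorem.

\begin{theorem} \label{thm_main}
Let $(H_\omega)$ be an ergodic family of Jacobi operators as above.
\begin{enumerate}
\item[(i)] Fix a $\sigma$-finite Borel measure $\nu$ on $\mathbb{R}$. For $\mathbb{P}$-a.e.\ $\omega$, every spectral measure of $H_\omega$ is singular with respect to $\nu$ on $\mathfrak{L}$.
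\item[(ii)] For $\mathbb{P}\otimes\mathbb{P}$-a.e.\ $(\omega,\omega')$, every spectral measure of $H_\omega$ is singular with respect to every spectral measure of $H_{\omega'}$ on $\mathfrak{L}$. In particular, their singular components are mutually singular on $\mathfrak{L}$.
\end{enumerate}
\end{theorem}

Part (ii) contains the main theorem of Marx \cite{Marx}. The Schr\"odinger case goes back to Deift and Simon \cite{DS}; see also \cite{GJLS}. The proof in \cite{Marx}, which follows \cite{DS}, goes through Kotani theory. It expresses $L$ in terms of the $m$-functions, passes to the real axis, and studies the boundary values of the Green's function.

The shortest earlier route known to us is the argument of Ishii and Pastur \cite{Ishii,Pastur} (see also \cite{CL,CFKS}), run with $\nu$ in place of Lebesgue measure. It gives (i) as well, so we claim no novelty for the statement. Besides \eqref{eq_le}, that argument rests on three results:
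\begin{itemize}
\item the Schnol--Berezanskii theorem, which provides a polynomially bounded solution for spectrally a.e.\ energy;
\item the Oseledets--Ruelle theorem, applied at $+\infty$ and at $-\infty$, which turns this solution into an eigenvector;
\item the fact that a fixed energy is a.s.\ not an eigenvalue, which comes from the finite multiplicity of eigenvalues and the zero--infinity law for the rank of spectral projections.
\end{itemize}

The proof below needs none of the three, and never considers a solution of $H\psi=E\psi$. It compares the transfer matrix across $[-n,n)$ with its two halves, through the ratio
\begin{equation} \label{eq_ratio}
F_n(E):=\frac{\norm{X_n(E)Y_n(E)}^2}{\norm{X_n(E)}^2+\norm{Y_n(E)}^2}.
\end{equation}
For every Jacobi operator, the integral of $F_n$ against the spectral measures of $\delta_0$ and $\delta_{-1}$ is bounded in $n$. At a fixed energy, on the other hand, \eqref{eq_le} says that $F_n$ is typically of size $\mathrm{e}^{4nL}/\mathrm{e}^{2nL}$. Hence the spectral measures must avoid any fixed measure on $\mathfrak{L}$.

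The closest precedent is the work of Wang, Zhang and Zhou \cite{WZZ}. They bound the least singular value of a two-sided fundamental matrix by dividing its determinant by a norm, which in the scalar case gives the rate $2L-L$. Lemma \ref{lem_matrix} is a form of the same device. They combine it with the Thouless formula, potential theory and Schnol's theorem to show that on $\mathfrak{L}$ the spectral measures are carried by a set of zero capacity, a conclusion which does not by itself give mutual singularity. Two other steps below are classical. Summing $L^2$ bounds against $n^{-2}$ is how one bounds orthonormal polynomials almost everywhere (see e.g.\ \cite{Simon}), and the final use of Tonelli's theorem is as in \cite{Pastur,DS,Marx}. Our contribution is the finite-scale bound \eqref{eq_bound}, together with the observation that it replaces all three results listed above.

Sec.~\ref{sec_proof} contains the whole proof of Theorem \ref{thm_main}. In Sec.~\ref{sec_appl} we record the consequence that is used in duality arguments.

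\section{Proof of the Main Theorem} \label{sec_proof}

The first step is linear algebra.

\begin{lemma} \label{lem_matrix}
Let $X,Y$ be complex $2\times2$ matrices with $d:=\abs{\det Y}>0$. Then
\[
Q:=X^*X+(Y^{-1})^*Y^{-1}\ \geq\ \frac{\norm{XY}^2}{d^2\norm{X}^2+\norm{Y}^2}\, I .
\]
\end{lemma}

\begin{proof}
The matrix $Q$ is positive definite, so its smaller eigenvalue is at least $\det Q/\tr Q$. Since $Y^*QY=I+(XY)^*(XY)$, we have
\[
d^2\det Q = 1+\norm{XY}^2+\abs{\det XY}^2\geq\norm{XY}^2 .
\]
Cramer's rule gives $d\,\norm{Y^{-1}}=\norm{Y}$, and so $d^2\tr Q=d^2\norm{X}^2+\norm{Y}^2$.
\end{proof}

Next consider a single operator \eqref{eq_jacobi}. Let $(\delta_n)$ be the standard basis of $\ell^2(\mathbb{Z})$, let $\mu$ be the sum of the spectral measures of $\delta_0$ and $\delta_{-1}$, and set
\begin{equation} \label{eq_support}
\mathfrak{S}:=\Big\{E\in\mathbb{R}:\ \sum_{n\geq1}n^{-2}F_n(E)<\infty\Big\}.
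\end{equation}

\begin{prop} \label{prop_support}
Let $\kappa:=\sup_k\abs{a_k}/\abs{a_{-1}}$. Then
\begin{equation} \label{eq_bound}
\int F_n\,\ud\mu\leq4\kappa^2 \qquad\text{for all } n\geq1 .
\end{equation}
Every spectral measure of $H$ is absolutely continuous with respect to $\mu$ and is carried by $\mathfrak{S}$.
\end{prop}

\begin{proof}
For a continuous $2\times2$ matrix function $\Phi$ on $\mathbb{R}$, let $\Phi(H)$ be the operator on $\ell^2\oplus\ell^2$ obtained by substituting $H$ into each entry. The map $\Phi\mapsto\Phi(H)$ preserves sums, products and adjoints. It therefore preserves order, because a nonnegative $\Phi$ has a continuous nonnegative square root.

Let $\Delta_n:=\binom{\delta_n}{\delta_{n-1}}\in\ell^2\oplus\ell^2$. The identity
$H\delta_n=\overline{a_n}\,\delta_{n+1}+b_n\delta_n+a_{n-1}\delta_{n-1}$
says that $B_n(H)\Delta_n=\Delta_{n+1}$. Hence
\begin{equation} \label{eq_shift}
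X_n(H)\Delta_0=\Delta_n,\qquad Y_n^{-1}(H)\Delta_0=\Delta_{-n}.
\end{equation}
Since $\det B_k=a_{k-1}/\overline{a_k}$, we have $\abs{\det Y_n}=\abs{a_{-n-1}}/\abs{a_{-1}}\leq\kappa$. As $\kappa\geq1$, Lemma \ref{lem_matrix} gives, at every $E\in\mathbb{R}$,
\[
F_n\, I\leq\kappa^2\big(X_n^*X_n+(Y_n^{-1})^*Y_n^{-1}\big).
\]
Substitute $H$ and evaluate both quadratic forms at $\Delta_0$. By \eqref{eq_shift},
\[
\int F_n\,\ud\mu\leq\kappa^2\big(\norm{\Delta_n}^2+\norm{\Delta_{-n}}^2\big)=4\kappa^2 .
\]
Thus $\sum n^{-2}F_n$ is $\mu$-integrable, and $\mu(\mathbb{R}\setminus\mathfrak{S})=0$.

Finally, if $\mu(Z)=0$, then $\chi_Z(H)$ annihilates $\delta_0$ and $\delta_{-1}$. By \eqref{eq_shift} it annihilates every $\delta_n$, so $Z$ is a null set for all spectral measures.
\end{proof}

We return to the ergodic family, and write $\mu_\omega$ and $\mathfrak{S}_\omega$ for the objects attached to $H_\omega$.

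\begin{prop} \label{prop_fixed}
If $L(E)>0$, then $E\notin\mathfrak{S}_\omega$ for $\mathbb{P}$-a.e.\ $\omega$.
\end{prop}

\begin{proof}
Fix $E$ and write $L=L(E)$. By \eqref{eq_le}, $\frac1n\log\norm{X_n}\to L$ in probability. The matrices
\[
Y_n(\omega)=X_n(T^{-n}\omega),\qquad X_n(\omega)Y_n(\omega)=X_{2n}(T^{-n}\omega)
\]
have the same distributions as $X_n$ and $X_{2n}$, respectively. So the probability of the event
\[
\norm{X_n}\leq\mathrm{e}^{4nL/3},\qquad \norm{Y_n}\leq\mathrm{e}^{4nL/3},\qquad \norm{X_nY_n}\geq\mathrm{e}^{5nL/3}
\]
tends to $1$. Almost surely, then, this event occurs for infinitely many $n$. For each such $n$ we have $F_n(E)\geq\frac12\mathrm{e}^{2nL/3}$, so the series in \eqref{eq_support} diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Each $F_n$ is jointly measurable in $(\omega,E)$, hence so is the set $\{(\omega,E):E\in\mathfrak{L}\cap\mathfrak{S}_\omega\}$. By Tonelli's theorem and Proposition \ref{prop_fixed},
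\begin{equation} \label{eq_tonelli}
\int_\Omega\nu(\mathfrak{L}\cap\mathfrak{S}_\omega)\,\ud\mathbb{P}(\omega)=\int_{\mathfrak{L}}\mathbb{P}\{\omega:E\in\mathfrak{S}_\omega\}\,\ud\nu(E)=0 .
\end{equation}
Thus $\mathfrak{L}\cap\mathfrak{S}_\omega$ is a.s.\ a $\nu$-null set. By Proposition \ref{prop_support}, it carries the restriction to $\mathfrak{L}$ of every spectral measure of $H_\omega$. This proves (i).

For (ii), take $\nu=\mu_{\omega'}$ in \eqref{eq_tonelli}. For every $\omega'$ we get $\mu_{\omega'}(\mathfrak{L}\cap\mathfrak{S}_\omega)=0$ for a.e.\ $\omega$. The measures $\mu_{\omega'}$ live on a common compact interval and their moments are measurable in $\omega'$, so they form a measurable kernel. Hence $\mu_{\omega'}(\mathfrak{L}\cap\mathfrak{S}_\omega)$ is jointly measurable in $(\omega,\omega')$, and it vanishes $\mathbb{P}\otimes\mathbb{P}$-a.e. Since every spectral measure of $H_{\omega'}$ is absolutely continuous with respect to $\mu_{\omega'}$, (ii) follows.
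\end{proof}

\section{An application: Phase independent spectral measures} \label{sec_appl}

Aubry duality turns the eigenvectors of one quasi-periodic family into vectors of the dual family whose spectral measures do not depend on the phase \cite{GJLS}. In \cite[Sec.~3]{Marx} this is used to show that the Lyapunov exponent of extended Harper's model vanishes on the spectrum in the region dual to localization. There, the singular part of such a measure on $\mathfrak{L}$ is excluded by mutual singularity, and the absolutely continuous part by the Ishii--Pastur theorem. Theorem \ref{thm_main}(i) excludes both at once.

\begin{coro} \label{coro_const}
Let $\nu_1,\nu_2,\dots$ be finite Borel measures on $\mathbb{R}$. Suppose that for a.e.\ $\omega$ there are vectors $\psi_1(\omega),\psi_2(\omega),\dots$ with dense span in $\ell^2(\mathbb{Z})$ such that $\psi_j(\omega)$ has spectral measure $\nu_j$ for $H_\omega$. Then $\chi_{\mathfrak{L}}(H_\omega)=0$ a.s. If in addition $L$ is continuous, then $L=0$ on the almost sure spectrum.
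\end{coro}

\begin{proof}
By Theorem \ref{thm_main}(i), each $\nu_j$ is singular with respect to itself on $\mathfrak{L}$, that is, $\nu_j(\mathfrak{L})=0$. So a.s.\ $\chi_{\mathfrak{L}}(H_\omega)$ annihilates every $\psi_j(\omega)$, and is therefore zero. If $L$ is continuous, then $\mathfrak{L}$ is open, and an open set with zero spectral projection does not meet the spectrum.
\end{proof}

\begin{remark}
The Ishii--Pastur theorem is the case of Theorem \ref{thm_main}(i) in which $\nu$ is Lebesgue measure. Taking $\nu$ to be a point mass shows that a fixed $E\in\mathfrak{L}$ is a.s.\ not an eigenvalue. This input of the earlier proofs is thus a consequence of the present one.
\end{remark}

\end{document}
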